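\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\title[The Liouville theorem with optimal growth]{The Liouville Theorem with Optimal Growth for Geometric Graphs in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider irreducible networks drawn in the plane with straight edges, on which affine functions are discrete harmonic. We show that every discrete harmonic function of sublinear growth on such a network is affine, with no assumption on the lengths of the edges. This extends the Liouville theorem of Liu, Luo, Luo and Rao for bounded functions. The result is optimal even for the cotangent Laplacian: we construct a Delaunay triangulation of the plane with a positive harmonic function of linear growth that is not affine. In particular, the one-sided Liouville theorem fails for Delaunay triangulations.
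\end{abstract}

\maketitle

\section{Introduction}

A harmonic function on the plane is constant if it is bounded. The same conclusion holds if it grows sublinearly, or if it is bounded from one side only. This paper determines what remains of these two stronger statements for discrete harmonic functions on geometric graphs.

A \emph{geometric planar graph} is a graph $G=(V,E)$ embedded in $\R^2$ with straight edges, so that each compact set meets finitely many vertices and edges. We identify a vertex with its position, and write $q\sim p$ if $p$ and $q$ are neighbors. A \emph{network} $(G,c)$ carries a weight $c_{pq}\ge0$ for each ordered pair of neighbors; we allow $c_{pq}\ne c_{qp}$. A function $u:V\to\R$ is \emph{harmonic} if
\[
\Delta_cu(p):=\sum_{q\sim p}c_{pq}\bigl(u(q)-u(p)\bigr)=0\qquad\text{for all }p\in V.
\]
The network is \emph{irreducible} if any vertex can be reached from any other by steps $p\to q$ with $c_{pq}>0$. It is \emph{balanced} if affine functions are harmonic, that is, if
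\begin{equation}\label{eq:balance}
\sum_{q\sim p}c_{pq}(q-p)=0\qquad\text{for all }p\in V.
\end{equation}
We say that $u$ has \emph{sublinear growth} if $u(v)/|v|\to0$ as $|v|\to\infty$ in $V$.

Liu, Luo, Luo and Rao \cite[Theorem~1.1]{LLLR} considered symmetric balanced weights on a geometric triangulation of $\R^2$. They proved that, on each component of the graph of edges with positive weight, bounded harmonic functions are constant. They noted that sublinear growth suffices if this graph is connected and the edge lengths of the triangulation are bounded \cite[Remark~2.4]{LLLR}. Our main result needs no such hypothesis.

\begin{theorem}\label{thm:main}
Let $(G,c)$ be a balanced irreducible network on a geometric planar graph. Then every harmonic function $u$ of sublinear growth is the restriction of an affine function. Moreover, $u$ is constant if it is bounded, or if the directions $v/|v|$ have two linearly independent limit points as $|v|\to\infty$ in $V$.
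\end{theorem}

Each component in the setting of \cite{LLLR} is a balanced irreducible network, and in a triangulation with bounded edge lengths every unit vector is a limit of directions $v/|v|$. So Theorem~\ref{thm:main} contains both results quoted above. For triangulations we prove more: it is enough to control the growth along one sequence of radii (Theorem~\ref{thm:liminf}).

The main example is the cotangent Laplacian \cite{Duffin}. Let $\alpha_{pq},\beta_{pq}$ be the angles opposite to an edge $pq$ of a geometric triangulation $T$ of $\R^2$. The \emph{cotangent weight} of the edge is
\[
w_{pq}=\tfrac12(\cot\alpha_{pq}+\cot\beta_{pq}),
\]
and $T$ is \emph{Delaunay} if $\alpha_{pq}+\beta_{pq}\le\pi$ for all edges, or equivalently $w\ge0$. The cotangent weights satisfy \eqref{eq:balance} at every interior vertex of any triangulation. On a Delaunay triangulation of $\R^2$ they are irreducible, because the edges of positive weight are dual to the edges of the Voronoi diagram; see \cite[Section~1]{LLLR}.

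\begin{corollary}\label{cor:delaunay}
On a Delaunay triangulation of $\R^2$ with cotangent weights, every harmonic function of sublinear growth is affine.
\end{corollary}

For bounded functions this is \cite[Corollary~1.2]{LLLR}, which had been obtained under additional hypotheses by Dai and Wu \cite{DW}. Liouville theorems for disk patterns go back to He \cite{He}.

One may ask whether Theorem~\ref{thm:main} extends to linear growth or to one-sided bounds, and whether ``affine'' can be replaced by ``constant''. There are positive answers to the second question under geometric hypotheses. The one-sided Liouville theorem holds for recurrent networks, hence for Delaunay triangulations whose Voronoi cells have diameter $O(1+|v|)$ \cite[Theorem~1.3]{LLLR}. It also follows from the Harnack inequality of \cite{CLR,BCLR}, which is available when the Maxwell--Cremona potential is uniformly convex above some scale. In general all three answers are negative, even for Delaunay triangulations.

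\begin{theorem}\label{thm:sharp}
The following examples exist for the cotangent Laplacian.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a Delaunay triangulation of $\R^2$, with all weights positive, that carries a non-affine harmonic function $h$ with $0<h(v)\le C(1+|v|)$ for all vertices $v$.
\item Let $\omega:[0,\infty)\to\R$ satisfy $\omega(r)\to\infty$ as $r\to\infty$. There is a Delaunay triangulation of $\R^2$ that carries a nonconstant harmonic function $u$ with $|u(v)|\le\omega(|v|)$ for all vertices $v$.
\end{enumerate}
\end{theorem}

Thus boundedness is the exact threshold for the conclusion ``constant'', and sublinear growth is the exact threshold for the conclusion ``affine''. Part (a) is a Delaunay counterpart of Hopf's positive solution $e^{x-y^2}$ of a degenerate elliptic equation \cite{Hopf29}. Part (b) is a variant of the nested rectangles in \cite[Section~3]{LLLR}.

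We take from \cite{LLLR} the idea of viewing the piecewise affine interpolant $U$ of a harmonic function as a saddle surface. There, the conclusion is drawn from the theorem of Adel'son-Vel'skii \cite{AV}, which extends Bernstein's theorem on saddle graphs \cite{Bernstein,Hopf50,Mickle}; see \cite{Mooney} for a survey. That argument makes no essential use of the symmetry of the weights, but it does need $U$ to grow sublinearly on the whole plane. This does not follow from sublinear growth on $V$, because a long edge can pass close to the origin. In Theorem~\ref{thm:sharp}(b), for instance, $U(x,y)=y$. Our proof does not use the theorem of Adel'son-Vel'skii. We follow curves along which the gradient of $U$ has a fixed direction. These curves run along edges, so the growth of $u$ on the vertices controls them.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:proof} constructs the gradient curves and proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:consequences} gives consequences in discrete conformal geometry. Appendix~\ref{sec:appendix} reduces general geometric graphs to triangulations.

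\section{Gradient curves and a proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $J$ be the counterclockwise rotation by $\pi/2$, so that $Ja\cdot b=\det(a,b)$. Let $B_R$ be the closed disk of radius $R$ about the origin. Given a geometric triangulation $T$ of $\R^2$ and a function $u$ on its vertices, let $U$ be the extension of $u$ that is affine on each triangle $f$, and let $m_f$ be its gradient on $f$. For large $R$ put
\[
N(R)=\max\bigl\{|U(z)|:\ z\in B_R\text{ lies on an edge of $T$ that has an endpoint in }B_R\bigr\}.
\]
Edges that cross $B_R$ with both endpoints outside it are ignored in this maximum.

\begin{theorem}\label{thm:liminf}
Let $c$ be balanced irreducible weights on a geometric triangulation $T$ of $\R^2$. If $u$ is harmonic and not affine, then
\[
\liminf_{R\to\infty}\frac{N(R)}{R}>0.
\]
\end{theorem}

The plan is as follows. The gradient map of a smooth saddle function reverses orientation. We first build a continuous map $\Phi$ with this property out of the vectors $m_f$. We then lift rays $\{s\nu:s\ge s_0\}$ through $\Phi$. The lifts of different rays are disjoint, and they start out in the reverse of the cyclic order of the directions $\nu$. If $u$ grows slowly, the lift of the ray with direction $\nu$ ends up in direction $\pm J\nu$. For five rays these two facts are incompatible.

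\subsection{The gradient at a vertex}

A \emph{cone} consists of nonzero vectors $d_1,\dots,d_n$ and a continuous function $g:\R^2\to\R$. The vectors go once counterclockwise around the origin, with consecutive angles in $(0,\pi)$, and $g$ is linear on the sector between $d_i$ and $d_{i+1}$. Indices are taken modulo $n$. If $m_i$ is the gradient of $g$ on this sector, we call $(m_1,\dots,m_n)$ the \emph{gradient polygon} of the cone. Note that $m_{i-1}$ and $m_i$ both lie on the line
\[
\ell_i=\{m\in\R^2:\ m\cdot d_i=g(d_i)\}.
\]
The gradient polygon is the planar form of the Gauss image of a polyhedral vertex, for which see \cite{BG}. It may have self-intersections.

\begin{definition}
A \emph{filling} of a closed polygon $(m_1,\dots,m_n)$ is an oriented triangulated disk, with multiple edges allowed, together with a map from its vertices to $\R^2$ such that
\begin{itemize}
\item the boundary vertices, in positive order, are sent to $m_1,\dots,m_n$;
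\item each positively oriented triangle is sent to a triangle of signed area at most $0$.
\end{itemize}
A triangle is \emph{negative} or \emph{degenerate} according as this area is negative or zero.
\end{definition}

\begin{lemma}\label{lem:filling}
Suppose that a cone admits numbers $a_i\ge0$, not all zero, with
\begin{equation}\label{eq:cone}
\sum_ia_id_i=0,\qquad\sum_ia_ig(d_i)=0.
\end{equation}
Then its gradient polygon has a filling, and at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the filling has a negative triangle;
\item $g$ is linear;
\item the $d_i$ with $a_i>0$ are two vectors of opposite directions, and $g$ is linear on each half-plane bounded by the line through them.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two operations on cones. For each of them, a filling for the new cone yields a filling for the old one.

\emph{Insertion.} Add a vector inside the $i$-th sector and keep $g$. In the new polygon $m_i$ is repeated. To fill the old polygon, glue a degenerate triangle along the two boundary edges $m_im_i$ and $m_im_{i+1}$.

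\emph{Removal.} Suppose that the angle from $d_{i-1}$ to $d_{i+1}$ is less than $\pi$. Delete $d_i$. On the merged sector, replace $g$ by the linear function with the same values at $d_{i-1}$ and $d_{i+1}$, and call its gradient $m'$. In the new polygon, $m'$ replaces the pair $m_{i-1},m_i$. To fill the old polygon, glue the fan of three triangles
\[
(m',m_{i-2},m_{i-1}),\qquad(m',m_{i-1},m_i),\qquad(m',m_i,m_{i+1})
\]
along the boundary edges $m_{i-2}m'$ and $m'm_{i+1}$. The first triangle lies in $\ell_{i-1}$ and the third lies in $\ell_{i+1}$, so they are degenerate. For the second, put $\eta=g(d_i)-m'\cdot d_i$. Then
\[
m_{i-1}-m'=\frac{\eta\,Jd_{i-1}}{\det(d_{i-1},d_i)},\qquad
m_i-m'=-\frac{\eta\,Jd_{i+1}}{\det(d_i,d_{i+1})},
\]
and therefore
\[
\det(m_{i-1}-m',\,m_i-m')=-\eta^2\,\frac{\det(d_{i-1},d_{i+1})}{\det(d_{i-1},d_i)\det(d_i,d_{i+1})}\le0.
\]
This triangle is negative exactly when the removal changes $g$.

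Call $d_i$ \emph{active} if $a_i>0$. Removing an inactive vector preserves \eqref{eq:cone}.

\textbf{Case 1: the active vectors do not lie on a line.} By \eqref{eq:cone} they do not lie in a closed half-plane bounded by a line through $0$. So consecutive active vectors make angles less than $\pi$, and we can remove all inactive vectors, one at a time. If $n\ge4$ vectors remain, insert $a_1d_1+a_2d_2$ with coefficient $1$ and reset $a_1=a_2=0$. The identities \eqref{eq:cone} persist because $g$ is linear between $d_1$ and $d_2$. There are now $n-1\ge3$ active vectors with distinct directions, so we are again in Case~1. Repeating, we reach a cone with three vectors, all active. By \eqref{eq:cone} its function is linear. Its gradient polygon is filled by one degenerate triangle.

\textbf{Case 2: the active vectors lie on a line $L$.} By \eqref{eq:cone} there are two of them, with opposite directions, and $g$ is linear on $L$. Remove inactive vectors until exactly one remains on each side of $L$. On either side, the two gradients differ by a vector orthogonal both to $L$ and to the remaining vector, so they are equal. Thus the final function is linear on each half-plane. Its gradient polygon has the form $(m,m,m',m')$ and is filled by two degenerate triangles.

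In both cases, undoing the operations gives a filling of the original polygon. If some removal changed $g$, then (i) holds. Otherwise $g$ equals the final function, and (ii) or (iii) holds.
\end{proof}

From now on let $T$, $c$ and $u$ be as in Theorem~\ref{thm:liminf}. A vertex $p$ with neighbors $q_1,\dots,q_n$ in counterclockwise order defines a cone, with $d_i=q_i-p$ and $g(d_i)=u(q_i)-u(p)$. Its gradient polygon lists the vectors $m_f$ of the triangles around $p$. The numbers $a_i=c_{pq_i}$ satisfy \eqref{eq:cone}, and they are not all zero by irreducibility. We fix at each vertex the filling given by Lemma~\ref{lem:filling}.

\begin{lemma}\label{lem:negative}
The filling at some vertex $v_0$ has a negative triangle.
\end{lemma}

\begin{proof}
We argue as at the end of the proof of \cite[Theorem~1.1]{LLLR}. Suppose that there is no such vertex. Call an edge \emph{bent} if the gradients on its two sides differ. Since $u$ is not affine, some line $L$ contains a bent edge. Let $S$ be the set of endpoints of bent edges contained in $L$. At $p\in S$, alternative (iii) of Lemma~\ref{lem:filling} must hold, and the line there is the direction of $L$. Hence each $q$ with $c_{pq}>0$ is joined to $p$ by a bent edge in $L$, and so belongs to $S$. By irreducibility all vertices of $T$ lie on $L$, which is absurd.
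\end{proof}

\subsection{A continuous gradient map}

Shrink each triangle $f$ of $T$ slightly to a closed triangle $f^\circ$ in its interior. For each edge $e=pq$ with adjacent triangles $f_1,f_2$, join the corners of $f_1^\circ$ and $f_2^\circ$ near $p$ by a short arc crossing $e$, and do the same near $q$. This divides the plane into the triangles $f^\circ$, a quadrilateral $Q_e$ along each edge $e$, and a closed disk $D_v$ around each vertex $v$. We arrange that all points of $D_v$ are within distance $1$ of $v$, and all points of $Q_e$ are within distance $1$ of $e$.

The corners of $D_v$ correspond to the triangles around $v$. Identify $D_v$ with the filling at $v$ by an orientation preserving homeomorphism that respects this correspondence, and cut each $Q_e$ by a diagonal. The result is a locally finite topological triangulation $K$ of the plane. Send the three corners of $f^\circ$ to $m_f$, and send the vertices in $D_v$ to the points prescribed by the filling. Extend affinely in barycentric coordinates on each triangle of $K$. We obtain a continuous map $\Phi:\R^2\to\R^2$ with the following properties.
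\begin{enumerate}[label=(P\arabic*)]
\item $\Phi$ is constant on each $f^\circ$.
\item On $Q_{pq}$ we have $\Phi\cdot(q-p)=u(q)-u(p)$, since both adjacent gradients satisfy this equation.
\item In positively oriented affine coordinates, $\det D\Phi\le0$ on every triangle of $K$. The inequality is strict on some triangle $\tau\subset D_{v_0}$.
\end{enumerate}

Call a unit vector $\nu$ \emph{generic} if no vertex of $K$ is sent to a nonzero multiple of $\nu$. All but countably many unit vectors are generic.

\begin{lemma}\label{lem:curve}
Let $\nu$ be generic, and let $\xi$ be an interior point of $\tau$ with $\Phi(\xi)=s_0\nu$, where $s_0>0$. There is a simple curve $\gamma:[0,\infty)\to\R^2$, starting at $\xi$ and leaving every compact set, such that
\[
\Phi(\gamma(t))=s(t)\,\nu,\qquad s\text{ is nondecreasing},\qquad s(t)>s_0\ \text{ for }t>0.
\]
If $R>|v_0|+1$ and $\zeta$ is the first point of $\gamma$ on $\partial B_R$, then
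\begin{equation}\label{eq:exit}
|\nu\cdot\zeta|\le|v_0|+1+\frac{2N(R+1)}{s_0}.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=\nu\cdot\Phi$, $\psi=J\nu\cdot\Phi$ and $Z=\{\psi=0,\ s>0\}$. Since $\nu$ is generic, $\Phi$ vanishes at every vertex of $K$ where $\psi$ vanishes. So $Z$ contains no vertex of $K$, and $\psi$ takes both signs on every edge or triangle of $K$ that meets $Z$. In such a triangle $\{\psi=0\}$ is a segment. Orient it so that $\psi>0$ on its right. It then has direction $J\nabla\psi$, and
\[
\nabla s\cdot J\nabla\psi=-\det(\nabla s,\nabla\psi)=-\det D\Phi\ge0.
\]
Thus $s$ is nondecreasing along the segment, and strictly increasing in $\tau$.

Start at $\xi$ and follow these segments. As $s$ stays at least $s_0$, each segment ends at a point of $Z$ interior to an edge of $K$, and continues into the next triangle. The starting point of a segment determines the preceding triangle. So the first triangle to be visited twice would be $\tau$, entered at a point where $s<s_0$, which is impossible. Hence the curve $\gamma$ is simple and visits infinitely many triangles, each once. It therefore leaves every compact set.

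By (P1) and genericity, $\gamma$ avoids all the $f^\circ$. So up to the point $\zeta$ it visits successively disks $D_{v_0},D_{v_1},\dots,D_{v_k}$, passing from each to the next through $Q_{v_{j-1}v_j}$. The point $\zeta$ lies in $D_{v_k}$, or in $Q_e$ for an edge $e$ at $v_k$. Put $z_j=v_j$ for $j\le k$. Let $z_{k+1}$ be $v_k$ in the first case, and a point of $e$ within distance $1$ of $\zeta$ in the second. By (P2), and because $s$ is nondecreasing, there are numbers $s_0\le s_1\le\dots\le s_{k+1}$ with
\[
U(z_j)-U(z_{j-1})=s_j\,\nu\cdot(z_j-z_{j-1}),\qquad1\le j\le k+1.
\]
Divide by $s_j$ and sum by parts:
\[
\nu\cdot(z_{k+1}-v_0)=\frac{U(z_{k+1})}{s_{k+1}}-\frac{U(z_0)}{s_1}+\sum_{j=1}^kU(z_j)\Bigl(\frac1{s_j}-\frac1{s_{j+1}}\Bigr).
\]
Each $z_j$ lies in $B_{R+1}$, on an edge with an endpoint in $B_{R+1}$. So $|U(z_j)|\le N(R+1)$, and the right side is at most $2N(R+1)/s_1$ in absolute value. Since $|\zeta-z_{k+1}|\le1$, this gives \eqref{eq:exit}.
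\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liminf}]
Suppose that $N(R_n+1)/R_n\to0$ for some sequence $R_n\to\infty$. By (P3), the restriction of $\Phi$ to $\tau$ is an orientation reversing homeomorphism onto a nondegenerate triangle. The interior of this triangle contains an annular sector
\[
\Sigma=\{s\nu:\ s_*\le s\le s_0,\ \nu\in I\},
\]
where $0<s_*<s_0$ and $I$ is a closed arc of the unit circle of length less than $\pi$. Let $\Omega\subset\tau$ be the closed topological disk that is mapped onto $\Sigma$.

Choose generic vectors $\nu_1,\dots,\nu_5$ in counterclockwise order along $I$. The points $s_0\nu_i$ lie in counterclockwise order on $\partial\Sigma$. So their preimages $\xi_1,\dots,\xi_5$ lie in \emph{clockwise} order on $\partial\Omega$. Let $\gamma_i$ be the curve of Lemma~\ref{lem:curve} that starts at $\xi_i$. These curves are pairwise disjoint, because $\Phi$ sends them into disjoint rays. Also $\gamma_i$ meets $\Omega$ only at $\xi_i$, because $|\Phi|>s_0$ on the rest of $\gamma_i$.

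For large $n$, let $\zeta_i^n$ be the first point of $\gamma_i$ on $\partial B_{R_n}$. Disjoint arcs that cross an annulus meet its two boundary circles in the same cyclic order. Hence $\zeta_1^n,\dots,\zeta_5^n$ are in clockwise order on $\partial B_{R_n}$.

On the other hand, \eqref{eq:exit} gives $\nu_i\cdot\zeta_i^n/R_n\to0$. After passing to a subsequence,
\[
\zeta_i^n/R_n\longrightarrow\epsilon_iJ\nu_i,\qquad\epsilon_i\in\{1,-1\}.
\]
There are three indices $i<j<k$ with the same sign. The three limits are obtained from $\nu_i,\nu_j,\nu_k$ by one rotation, so they are distinct and in counterclockwise order. The same is then true of $\zeta_i^n,\zeta_j^n,\zeta_k^n$ for large $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has more than one vertex. By Proposition~\ref{prop:triangulate} there are two cases.

If $G$ is a subdivided line, then \eqref{eq:balance} shows that both weights at each vertex are positive. Harmonicity then says that $u$ has the same slope on consecutive edges. So $u$ is affine, and it is constant by sublinear growth.

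Otherwise $G$ is contained in a geometric triangulation $T$ of $\R^2$ with the same vertices. Give the new edges weight $0$. For $\epsilon>0$ choose $C_\epsilon$ with $|u(v)|\le\epsilon|v|+C_\epsilon$ on $V$. Let $z=(1-\lambda)p+\lambda q$ be a point of an edge $pq$, with $z,p\in B_R$. Then $\lambda|q|\le|z|+(1-\lambda)|p|\le2R$, so
\[
|U(z)|\le\epsilon\bigl((1-\lambda)|p|+\lambda|q|\bigr)+C_\epsilon\le3\epsilon R+C_\epsilon.
\]
Thus $N(R)=o(R)$, and $u$ is affine by Theorem~\ref{thm:liminf}.

The convex hull of $V$ is the plane, so an affine function that is bounded on $V$ is constant. Finally, the gradient of an affine function of sublinear growth on $V$ is orthogonal to every limit point of $v/|v|$. It vanishes if two of these are linearly independent.
\end{proof}

\section{Positive and slowly growing harmonic functions on Delaunay triangulations}\label{sec:examples}

In this section we prove Theorem~\ref{thm:sharp}. All weights are cotangent weights. For part (a), we build the triangulation and the function together, one vertex at a time. At each stage the triangulated region is a quadrilateral, and the function lies above the affine function determined by three of the corners. We arrange that these affine functions converge.

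\begin{definition}
A \emph{patch} consists of a finite geometric triangulation of a strictly convex quadrilateral and a function $u$ on its vertices. We require that the four corners are the only boundary vertices, that every interior edge has positive weight, and that $u$ is harmonic at every interior vertex. For a corner $q$, let $A_q$ be the affine function that agrees with $u$ at $q$ and at the two adjacent corners.
\end{definition}

\begin{lemma}\label{lem:extend}
Let $q$ be a corner of a patch, with adjacent corners $q'$ and $q''$. Let $p$ be a point such that
\begin{enumerate}
\item $q$ is interior to the triangle $pq'q''$;
\item replacing the corner $q$ by $p$ gives a strictly convex quadrilateral;
\item $p$ lies outside the closed circumdisks of all triangles of the patch.
\end{enumerate}
Then adding the triangles $pqq'$ and $pqq''$ gives a patch for a unique choice of $u(p)$. Moreover,
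\begin{equation}\label{eq:extend}
u(p)=A_q(p)+O(1),
\end{equation}
where the bound depends on the old patch but not on $p$.
\end{lemma}

\begin{proof}
The weights of the old interior edges do not change. The edges $qq'$ and $qq''$ become interior, and have positive weight by (3). Let $\alpha,\beta$ be the angles opposite to $pq$, and let $\theta<\pi$ be the angle of the old quadrilateral at $q$. By (1) we have $\alpha+\beta<\theta$, so
\[
w_{pq}=\frac{\sin(\alpha+\beta)}{2\sin\alpha\sin\beta}\ge\cot\frac{\alpha+\beta}2\ge\cot\frac\theta2>0.
\]
The only new interior vertex is $q$. The function $A_q$ is harmonic there, and $u-A_q$ vanishes at $q,q',q''$. Hence $u$ is harmonic at $q$ if and only if
\[
w_{pq}\,(u-A_q)(p)=-\sum_vw_{qv}\,(u-A_q)(v),
\]
where the sum runs over the old interior edges $qv$. The right side does not depend on $p$, and \eqref{eq:extend} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
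We use patches with corners $o,a,d,b$, where $o$ and $d$ lie on the $x$-axis with $o$ to the left of $d$, the corner $a$ lies above the axis, and $b$ lies below it. Let $k$ be the point where the diagonals cross, and put
\[
\Lambda=A_o,\qquad\sigma=\frac{u(d)-\Lambda(d)}{|d-k|}.
\]
Affine functions are measured in the norm $\|A\|=|A(0)|+|\nabla A|$. We describe how Lemma~\ref{lem:extend} acts at each corner. Primes refer to the new patch, and convergence of affine functions is in this norm. In each case $p$ is far away, so condition (3) holds.

\emph{Move at $d$.} Take $p=d+(L,0)$ with $L$ large. Conditions (1) and (2) hold, and $\Lambda$ and $k$ do not change. The function $A_d-\Lambda$ vanishes at $k$ and has slope $\sigma$ along the axis. By \eqref{eq:extend} we get $u(p)-\Lambda(p)=\sigma|p-k|+O(1)$. Hence $\sigma'\to\sigma$ as $L\to\infty$.

\emph{Move at $o$.} Take $p=o-(L,0)$ with $L$ large. Again (1) and (2) hold, and $k$ does not change. The function $\Lambda'-\Lambda$ vanishes at $a$ and $b$, and is $O(1)$ at $p$. Hence $\Lambda'\to\Lambda$ and $\sigma'\to\sigma$ as $L\to\infty$.

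\emph{Move at $a$.} Let $e_0$ be the unit vector in the direction of $a-o$. Let $k^*$ be the point where the line through $b$ parallel to $e_0$ meets the axis. It does not depend on $d$. It lies to the right of $o$, because $b$ and $d$ are on the same side of the line $oa$. Assume that $d$ lies to the right of $k^*$.

Take $p=a+Le$, where $e$ is a unit vector in the open cone spanned by $a-o$ and $a-d$. Then (1) holds. We let first $L\to\infty$ and then $e\to e_0$. The height of $p$ tends to infinity, and the segment $pb$ crosses the axis at a point $k'\to k^*$. So $k'$ is eventually strictly between $o$ and $d$, which gives (2). The function $\Lambda'-\Lambda$ vanishes at $o$ and $b$, and by \eqref{eq:extend}
\[
(\Lambda'-\Lambda)(p)=L\,\nabla(A_a-\Lambda)\cdot e+O(1).
\]
Now $\nabla(A_a-\Lambda)\cdot e_0=0$, since $A_a$ and $\Lambda$ agree at $o$ and $a$. The distance from $p$ to the line $ob$ is comparable to $L$, since $e_0$ is not parallel to that line. It follows that
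\begin{equation}\label{eq:amove}
\Lambda'\to\Lambda,\qquad\sigma'\to\sigma\,\frac{|d-k|}{|d-k^*|}.
\end{equation}

\emph{Move at $b$.} This is the mirror image of the move at $a$.

\medskip
A \emph{round} consists of six moves, at the corners $d,a,d,b,d,o$ in this order. We claim that from any patch, and for any $n\ge1$, a round can be performed so that
\begin{itemize}
\item each of the six moves changes $\Lambda$ and $\sigma$ by less than $2^{-n}/6$;
\item $|k|\le|d|$ after each move at $d$;
\item the final quadrilateral contains $B_n$ in its interior.
\end{itemize}
Indeed, a move at $d$ changes neither $k$ nor $k^*$. So the first move can send $d$ so far to the right that the move at $a$ is allowed and the ratio in \eqref{eq:amove} is as close to $1$ as we wish. We then make the move at $a$ so that its new height exceeds $n$. The next two moves do the same for $b$, taking it below height $-n$. With $a$ and $b$ fixed, the quadrilateral contains any given compact subset of the open horizontal strip between them in its interior once $d$ and $o$ are far enough away. The last two moves achieve this for $B_n$. The claim follows.

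Start from the square with corners $o=(-1,0)$, $a=(0,1)$, $d=(1,0)$, $b=(0,-1)$, cut into four triangles at the origin. Its interior edges have weight $1$. Put
\[
u(o)=u(a)=u(b)=0,\qquad u(d)=4,\qquad u(0)=1.
\]
This is a patch with $\Lambda=0$ and $\sigma=4$. Perform rounds for $n=1,2,\dots$. Every compact set lies in the interior of some patch, and later triangles avoid that interior. So the union of the patches is a locally finite triangulation $T$ of $\R^2$. All its weights are positive, so it is Delaunay, and $u$ is harmonic on $T$. Throughout the construction $\|\Lambda\|<1$ and $3<\sigma<5$, and the functions $\Lambda$ converge to an affine function $\Lambda_\infty$.

Put $h=u-\Lambda_\infty$. In each patch, $u-\Lambda$ is zero at $o,a,b$ and positive at $d$. By the maximum principle, $u\ge\Lambda$ on the whole patch. Passing to the limit gives $h\ge0$. The function $h$ is not affine, because $u$ is not affine on the initial square. In particular $h$ is not identically zero, so $h>0$ by the strong maximum principle.

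It remains to bound the growth. Each vertex $v$ that we add is a corner of the patch it creates. If it is $o$, $a$ or $b$, then $u(v)=\Lambda(v)$. If it is $d$, then $u(v)=\Lambda(v)+\sigma|v-k|$ with $|k|\le|v|$. In all cases $|u(v)|\le1+11|v|$. Hence $h(v)\le C(1+|v|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Consider rectangles $P_n=[-X_n,X_n]\times[-n,n]$ for $n\ge1$, where $0<X_1<X_2<\cdots$ tend to infinity. Join the corresponding corners of $P_n$ and $P_{n+1}$. This divides the plane into cells, namely $P_1$ and isosceles trapezoids. Choose the $X_n$ inductively, so large that $\omega(r)\ge n$ for $r\ge X_n$, and that the corners of $P_{n+1}$ lie outside the circumdisks of the cells in $P_n$. Cut each cell by a diagonal.

The diagonals have weight $0$, because the cells are inscribed in circles. The sides of $P_n$ have positive weight by the choice of $X_{n+1}$. Consider an edge joining a corner of $P_n$ to a corner of $P_{n+1}$. In each adjacent trapezoid, the opposite angle does not depend on the choice of diagonal. It can thus be measured at a corner of $P_{n+1}$, where it is part of a right angle. So both opposite angles are acute, and the triangulation is Delaunay.

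The function $u(x,y)=y$ is harmonic and nonconstant. At a corner $v$ of $P_n$ we have $|v|\ge X_n$, so $|u(v)|=n\le\omega(|v|)$.
\end{proof}

\section{Consequences of Theorem~\ref{thm:main} in discrete conformal geometry}\label{sec:consequences}

The Laplacians of discrete conformal geometry come from dual structures. Suppose that a point $g_f\in\R^2$ is assigned to each triangle $f$ of a geometric triangulation $T$ of $\R^2$, in such a way that for each oriented edge $pq$ with left and right triangles $L$ and $R$,
\begin{equation}\label{eq:dual}
g_L-g_R=c_{pq}\,J(q-p),\qquad c_{pq}\ge0.
\end{equation}
Circumcenters of a Delaunay triangulation give the cotangent weights. Incenters give Dubejko's weights for a circle packing \cite{Dubejko}. The weighted Delaunay triangulations in Glickenstein's discrete conformal structures \cite{Glickenstein} give further examples; see \cite[Section~4]{LLLR}. Summing \eqref{eq:dual} around a vertex yields \eqref{eq:balance}, so Theorem~\ref{thm:main} applies to all of these.

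\begin{corollary}
Suppose that the weights $c$ satisfy \eqref{eq:dual}. On each component of the graph of edges with positive weight, every harmonic function of sublinear growth is affine.
\end{corollary}

The affine functions in our conclusion have a geometric meaning. Identify $\R^2$ with $\C$. An \emph{infinitesimal conformal deformation} of $T$ with \emph{scale factor} $u:V\to\R$ is a map $X:V\to\C$ such that
\[
\re\frac{X(q)-X(p)}{q-p}=\frac{u(p)+u(q)}2\qquad\text{for every edge }pq.
\]
This is the linearization of vertex scaling \cite{Luo,LP}. The corresponding nonlinear rigidity problem is studied in \cite{DW,LLR}.

\begin{corollary}
Let $X$ be an infinitesimal conformal deformation of a Delaunay triangulation of the plane. If its scale factor has sublinear growth, then $X$ is an infinitesimal M\"obius transformation: $X(v)=\alpha v^2+\beta v+\gamma$ for some $\alpha,\beta,\gamma\in\C$.
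\end{corollary}

\begin{proof}
Move the vertices with velocities $X$. The derivative of the angle sum at a vertex $p$ is $\Delta_wu(p)$; see \cite{Luo,LP}. Since the angle sum remains $2\pi$, the function $u$ is harmonic. By Corollary~\ref{cor:delaunay}, $u(v)=\re(2\alpha v+\beta)$ for some $\alpha,\beta\in\C$. The field $\alpha v^2+\beta v$ has this same scale factor. Its difference from $X$ preserves all edge lengths to first order, so it is an infinitesimal rigid motion on each triangle. The motions on adjacent triangles agree at two points, hence coincide. So the difference has the form $itv+\gamma$ with $t\in\R$.
\end{proof}

\appendix

\section{Completing a balanced network to a triangulation}\label{sec:appendix}

For completeness we prove the elementary fact used in the proof of Theorem~\ref{thm:main}. The convexity of faces is a standard property of balanced embeddings.

\begin{proposition}\label{prop:triangulate}
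Let $(G,c)$ be a balanced irreducible network on a geometric planar graph with at least two vertices. Then either $G$ is a subdivided straight line, or there is a geometric triangulation of $\R^2$ with vertex set $V$ that contains every edge of $G$.
\end{proposition}

\begin{proof}
Regard $G$ as a closed subset of the plane. By irreducibility, each vertex has an outgoing edge of positive weight. So \eqref{eq:balance} gives the following property.
\begin{equation}\label{eq:noextreme}
\text{Every point of $G$ is a convex combination of other, arbitrarily close, points of $G$.}
\end{equation}

We first show that each component $F$ of $\R^2\setminus G$ is convex. Let $xyz$ be a nondegenerate triangle whose sides $[x,y]$ and $[y,z]$ lie in $F$. Suppose that $G$ meets its interior. The points of $G$ in the triangle that are farthest from the line $xz$ then form a compact subset of a line, contained in the interior of the triangle. An extreme point of this set violates \eqref{eq:noextreme}. So $G$ misses the interior. Applying this with $x$ and $z$ moved slightly away from $y$, we get $[x,z]\subset F$. Any two points of $F$ are joined by a polygonal path in $F$, so convexity follows by induction on the number of segments.

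Suppose that the closure of some $F$ contains a line. Then $F$ is a half-plane or a strip. A boundary line $L$ of $F$ is a union of edges. A vertex on $L$ has no edge on the side of $F$, so by \eqref{eq:balance} its outgoing edges of positive weight lie in $L$. By irreducibility $V\subset L$, and hence $G=L$.

Now suppose that no $\overline F$ contains a line. If $F$ is bounded, it is a convex polygon. If $F$ is unbounded, its boundary is a bi-infinite convex path with vertices $p_j$, $j\in\mathbb Z$, and $\overline F$ is the convex hull of this path. For all large $n$, the chord $[p_{-n},p_n]$ lies in $F$ except for its endpoints. These chords leave every compact set, since otherwise they would accumulate on a line in $\overline F$. So they cut $\overline F$ into a locally finite family of bounded convex polygons.

We have divided the plane into a locally finite family of bounded convex polygons with corners in $V$. Each of them has a triangulation whose vertices are exactly the points of $V$ on its boundary. Together these form the required triangulation.
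\end{proof}

\end{document}
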